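\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\Oo}{\mathcal O}
\newcommand{\B}{\mathcal B}
\newcommand{\mm}{\mathfrak m}
\newcommand{\st}{\operatorname{st}}
\newcommand{\ac}{\operatorname{ac}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dcl}{\operatorname{dcl}}

\title[Definably compact interpretable groups]{Definably compact groups interpretable in $p$-adically closed fields}
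\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We relate the groups interpretable in a $p$-adically closed field to semialgebraic and algebraic groups. There are two main results.

\noindent Theorem 1. Every definably compact interpretable group is a quotient of a definably compact definable group.

\noindent Theorem 2. Up to finite index, such a group is generated by its centre and a normal subgroup $P$, where $P$ is a quotient of an open subgroup of an algebraic group, and the quotient by $P$ is a bounded group definable in Presburger arithmetic.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the structure of definably compact groups interpretable in a $p$-adically closed field $K$, that is, in a model of $Th(\Qp)$. We write $\Oo$ for the valuation ring and $\Gamma$ for the value group.

The solution of Pillay's conjecture \cite{HPP} ties definably compact o-minimal groups to Lie groups. Onshuus and Vicar\'ia \cite{OV} proposed to describe $p$-adic groups in terms of classical objects in a similar way. They settled the case of the value group: a bounded group definable in Presburger arithmetic is, up to finite index, the quotient of a group generated by a box by a lattice. Acosta L\'opez \cite{Ac} then treated the unbounded groups. At the other extreme are the \emph{definable} groups, whose universe is a subset of some $K^n$. They are locally algebraic \cite{HP}, and much is now known about their global structure \cite{OP, MOS, Ac1, JY, JY2, J2, PYZ}.

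Interpretable groups include both classes, and also groups such as $SL_2(\Oo/t\Oo)$ which belong to neither. Less is known about them. Johnson \cite{J} gave them a canonical topology, showed that definable compactness is equivalent to having finitely satisfiable generics, and proved that a definably compact group interpretable with parameters from $\Qp$ is definable. Halevi, Hasson and Peterzil constructed infinitesimal subgroups \cite{HHP1}, and proved that definably semisimple interpretable groups are linear modulo a finite subgroup \cite{HHP2}. In o-minimal structures every interpretable group is definable \cite{EPR}. This fails in $K$, and the natural substitute is that an interpretable group should be a \emph{quotient} of a definable group, by which we mean its image under a definable homomorphism. We prove this for all definably compact groups. The proofs of the next two theorems are completed in Section \ref{sec:main}.

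\begin{theorem}\label{A}
A group interpretable in a $p$-adically closed field is definably compact if and only if it is a quotient of a definably compact definable group.
\end{theorem}

\begin{theorem}\label{B}
Let $G$ be a definably compact group interpretable in a $p$-adically closed field $K$. There are interpretable subgroups $P\trianglelefteq G_1\leq G$, with $G_1$ of finite index in $G$, such that:
\begin{enumerate}
\item $P$ is a quotient of an open definable subgroup of $H(K)$, for some algebraic group $H$ over $K$;
\item $G_1/P$ is definably isomorphic to a bounded abelian group definable in $(\Gamma,+,<)$;
\item $G_1=P\cdot Z(G_1)$.
\end{enumerate}
\end{theorem}

The essential case is that of groups of dimension $0$, where the topology is discrete and local arguments give nothing. In this case the theorems describe the families of finite groups which are uniformly interpretable in $\Qp$ (Corollary \ref{finite}).

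The difficulty is that a group law lifts to an operation on a definable set, but the lift need not be associative. For example, if $t\neq 0$ has infinite positive valuation, the law
\[
(x,y,z)(x',y',z')=\bigl(x+x',\,y+y',\,zz'(1+txy')\bigr)
\]
on $\Oo^2\times\Oo^\times$ is not associative, but it becomes so modulo $t^2$. The resulting group is a quotient of a definable group with one more coordinate, the product of $\Oo^\times$ with the Heisenberg group over $\Oo$. In general we produce the extra coordinates by restriction of scalars, in the manner of the Greenberg transform \cite{Gr}. This removes the smallest infinitesimals from the parameters of the group, and so allows an induction.

Section \ref{sec:structure} finds the subgroup $P$ by a counting argument. It is in the spirit of Hrushovski's stabilizer theorem \cite{Hr}, and the outcome resembles the decomposition of abelian metastable groups in \cite{HRK}. Section \ref{sec:lift} contains the induction. Section \ref{sec:main} uses the theorem of Onshuus and Vicar\'ia to lift the rest of the group. We do not decide whether interpretable groups which are not definably compact are quotients of definable groups.

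\section{Preliminaries}\label{sec:prelim}

From now on $K$ is a sufficiently saturated ultrapower of $\Qp$, with valuation $v$. For a tuple, $v(x)=\min_i v(x_i)$. An element of $\Gamma$ is \emph{infinite} if it is greater than $\Z$. Integers are always standard.

Maps and subsets of interpretable sets are called definable when they are definable in $K^{eq}$ with parameters. A \emph{definable group} is an interpretable group which is in definable bijection with a subset of some $K^n$. An interpretable set $X$ is \emph{pseudofinite} if it is an ultraproduct of finite sets, and then $|X|$ is its nonstandard cardinality. We write $\vol$ for the nonstandard Haar measure on $K^n$ with $\vol(\Oo^n)=1$.

\subsection{Definable sets and interpretable groups}

We use freely Macintyre's quantifier elimination \cite{Mac}, definable Skolem functions \cite{vdD}, and the dimension theory and generic analyticity of \cite{SvdD}. We also need the following.

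\begin{fact}\label{basic}\leavevmode
\begin{enumerate}
\item $\Gamma$ is stably embedded and is a pure model of Presburger arithmetic \cite{Cl}. The angular components $\ac_j:K^\times\to(\Z/p^j)^\times$, with $\ac_j(p)=1$, are definable \cite{De}.
\item For each definable family of subsets of $K$ there is an integer bounding the number of maximal balls of any one radius in any member of the family.
\item Every interpretable set embeds definably in some $K^a\times S_d$, where $S_d=GL_d(K)/GL_d(\Oo)$ is the set of lattices in $K^d$ \cite[Theorem 1.1]{HMR}.
\end{enumerate}
\end{fact}

Item (2) follows from cell decomposition \cite{De}. Indeed, there is $l$ such that each member of the family has at most $l$ centres, and each of its maximal balls of radius $\rho$ lies in the ball of radius $\rho-l$ around a centre.

\begin{remark}\label{skolem}
By Skolem functions, a definable map whose domain lies in $K^n$ lifts through any definable surjection of interpretable sets. Hence an interpretable extension of a definable group by a definable group is a definable group.
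\end{remark}

A definable topology is \emph{definably compact} if every downward directed definable family of nonempty closed sets has a common point.

\begin{fact}[\cite{J}, and {\cite[Theorem 8.15]{AGJ}}]\label{top}
Every interpretable group $G$ has a canonical Hausdorff definable group topology, in which it is locally definably homeomorphic to some $K^n$. A definable map from a ball to $G$ has a point of continuity. Interpretable subgroups are closed, and subgroups and quotients carry the induced topologies. Definable compactness is definable in families, and in $\Qp$ it agrees with compactness.
\end{fact}

For interpretable groups we shorten ``definably compact'' to \emph{compact}. By transfer from $\Qp$, compactness passes to interpretable subgroups, quotients and extensions, and the compact discrete groups are the pseudofinite ones.

It suffices to prove Theorems \ref{A} and \ref{B} in $K$. The type of the parameters of $G$ is realized in $K$, and once the formulas defining the objects in the conclusions are fixed, the existence of suitable parameters for them is a first order statement.

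\subsection{Bounded groups in the value group}

Given infinite $\gamma_1,\dots,\gamma_r\in\Gamma$, let $I=\prod_i[-\gamma_i,\gamma_i]$, let $I_l=\prod_i[-l\gamma_i,l\gamma_i]$, and let $\B=\bigcup_l I_l$. The unit vectors of $\Z^r\subseteq\B$ are denoted by $\mathbf e_i$. The following is the main theorem of \cite{OV}, after rescaling to remove the congruence conditions from the box.

\begin{fact}\label{OV}
Let $C$ be a bounded group definable in $\Gamma$. For some $r\geq0$ and some $\B$ as above there is a homomorphism $\theta:\B\to C$, definable on each $I_l$, whose image is a definable subgroup of finite index and whose kernel $\Lambda$ meets $I$ only in $0$.
\end{fact}

By saturation $\B=\Lambda+I_l$ for some $l$. The map $\B\to\mathbb R^r$ given by the standard parts of the ratios $x_i/\gamma_i$ therefore embeds $\Lambda$ as a lattice. So $\Lambda\cong\Z^r$, and each $\Lambda\cap I_l$ is finite.

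\begin{lemma}\label{chain}
Let $C=\theta(\B)$, and let $(C_\delta)_{k\leq\delta\in\Gamma}$ be a decreasing definable family of subgroups with $C_k=C$ and with each $[C_\delta:C_{\delta+1}]$ finite. Then $\bigcap_\delta C_\delta$ has finite index in $C$.
\end{lemma}

\begin{proof}
Consider the sets $\{\alpha\in[-\gamma_i,\gamma_i]\mid\theta(\alpha\mathbf e_i)\in C_\delta\}$. By quantifier elimination in $\Gamma$, there is $d\geq1$ such that each infinite one contains two elements at distance $d$. Suppose that $C_\delta$ has finite index $l$. Then $\theta^{-1}(C_\delta)$ contains $l\B$, hence $d\Z^r$, hence $d\B=dl\B+d\Z^r$. So $l\leq d^r$. The set of $\delta$ with $[C:C_\delta]\leq d^r$ is thus closed under successor. It is definable and contains $k$, so it contains every $\delta\geq k$.
\end{proof}

\subsection{Discs and Nash germs}

The ring $V=\Oo[1/p]$ is a henselian valuation ring with maximal ideal $\mu=\bigcap_jp^j\Oo$, divisible value group $\Gamma/\Z$, and residue map $\st:V\to\Qp$. Since the residue characteristic is $0$, the structure $(K,V)$ eliminates field quantifiers relative to its leading term sort \cite{Ba}, and its residue field is stably embedded and pure. Thus \emph{every subset of the residue space $\Qp^n$ which is definable in $(K,V)$ is semialgebraic}.

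A \emph{standard ball} is a set $x+p^j\Oo^n$ with $x\in\Zp^n$ and $j\in\N$. The \emph{disc} of $x\in\Zp^n$ is $[x]=x+\mu^n$, and $h[x]$ denotes its image under a map $h$. By saturation, a definable set containing $[x]$ contains a standard ball around $x$. ``Almost all'' refers to Haar measure on $\Zp^n$. A semialgebraic subset of $\Zp^n$ contains almost all points if and only if it is dense.

Let $V\{u\}$ be the henselization of $V[u_1,\dots,u_n]$ at the maximal ideal $(\mu,u)$. Its elements are the \emph{Nash germs}. If $V\to S$ is a local homomorphism to a henselian local ring, a germ can be evaluated at any tuple from the maximal ideal of $S$, and evaluation commutes with local homomorphisms. In particular a germ gives a function $\mu^n\to V$. This function is the restriction of a definable one, because a simple root of a polynomial over $\Qp$ is isolated from the other roots by a ball. The next lemma is proved in Appendix \ref{app}.

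\begin{lemma}\label{generic}
Let $h:\Oo^n\to K$ be definable. For each $x\in\Zp^n$ outside some algebraic hypersurface, there are $c\in K$ and a unit $g\in V\{u\}$ with $h(x+u)=c\,g(u)$ for all $u\in\mu^n$.

Consequently, for $x$ outside a hypersurface, a given definable subset of $\Oo^n$ contains $[x]$ or is disjoint from it, and a given definable map $\Oo^n\to\Gamma^l$ is constant on $[x]$.
\end{lemma}

\section{Compact interpretable groups are Nash-by-Presburger}\label{sec:structure}

\subsection{Every group operation is locally Nash}

For $\delta\in\Gamma$ let $B_\delta=\{x\in K^n\mid v(x)\geq\delta\}$.

\begin{definition}
A \emph{Nash law} is a definable map $m:B\times B\to B$, where $B=B_k$ for some $k\in\N$, which is given on $\mu^n\times\mu^n$ by an element of $V\{x,y\}^n$, and which satisfies $m(x,0)=m(0,x)=x$ and
\begin{equation}\label{L}
v\bigl(m(x,y)-m(x',y')-(x-x')-(y-y')\bigr)\geq 2+v(x-x',y-y').
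\end{equation}
A \emph{Nash group} is an interpretable group $P$ together with a Nash law $m$ and a definable surjection $\varphi:B\to P$ such that $\varphi(m(x,y))=\varphi(x)\varphi(y)$.
\end{definition}

The law need not be associative, and $\varphi$ need not be injective. Any $m\in V\{x,y\}^n$ with $m(x,0)=m(0,x)=x$ has linear part $x+y$. So it satisfies \eqref{L} on $\mu^n\times\mu^n$, and by saturation it defines a Nash law on $B_k$ for large $k$.

The next lemma is a version of the usual filtration of a standard $p$-adic analytic group; compare \cite{J2}.

\begin{lemma}\label{filtration}
Let $P$ be a Nash group, and put $P_\delta=\varphi(B_\delta)$ for $\delta\geq k$.
\begin{enumerate}
\item $P_\delta$ is a normal subgroup, and is itself a Nash group. We have $\varphi(x+B_\delta)=\varphi(x)P_\delta$ and $[P_\delta:P_{\delta+1}]\leq p^n$.
\item $P_{\delta+1}=\{g^p\mid g\in P_\delta\}$. If $\varphi$ is injective, $P$ is torsion free.
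\item Every neighbourhood of $1$ contains some $P_\delta$, and $P$ is compact.
\item $P^{00}=\bigcap_{k\leq j\in\N}P_j$. In particular $P^{00}=P^0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{L} the maps $m(x,\cdot)$ and $m(\cdot,x)$ are isometries. By transfer from $\Qp$, both map $B_\delta$ onto $x+B_\delta$. Hence $P_\delta$ is a subgroup and $\varphi(x)P_\delta=\varphi(x+B_\delta)=P_\delta\varphi(x)$. A Nash law for $P_\delta$ is $m(ax,ay)/a$, where $v(a)=\delta-k$.

(2) Put $x^{(1)}=x$ and $x^{(j+1)}=m(x,x^{(j)})$. By induction,
\[
v\bigl(x^{(j)}-y^{(j)}-j(x-y)\bigr)\geq2+v(x-y).
\]
So $x\mapsto x^{(p)}/p$ is an isometry of $B_\delta$ into itself, hence onto. Also $x^{(j)}\neq0$ whenever $j$ is prime and $x\neq0$.

(3) The map $\varphi$ is continuous at some point. By (1) the groups $P_\delta$ then shrink to $1$, and $\varphi$ is continuous everywhere.

(4) Let $X\supseteq P^{00}$ be definable. Finitely many left translates of $X$ cover $P$, so by Lemma \ref{generic} the preimage of one of them contains a standard ball. Hence $X^{-1}X$ contains some $P_j$. This gives one inclusion, and the other holds because each $P_j$ has finite index.
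\end{proof}

\begin{lemma}\label{normalize}
Let $G$ be an interpretable group, $g\in G$, and let $D'\subseteq D\subseteq\Oo^n$ be standard balls. Let $f:D\to G$ and $F:D'\times D'\to D$ be definable, with $f(F(x,y))=f(x)gf(y)$. Suppose that $\st F(x,y)$ is a function of $(\st x,\st y)$ which is injective in each variable. Then for some $z\in D$ and $k\in\N$, the map $\varphi(x)=f(z)^{-1}f(z+x)$ on $B_k$ makes its image a Nash group.
\end{lemma}

\begin{proof}
The function induced by $F$ on standard parts is semialgebraic. So at almost every point it is differentiable, with both partial derivatives invertible. Choose such a point $(a,b)$ at which Lemma \ref{generic} applies to $F$, and let $z=F(a,b)$. The germs $\alpha(x)=F(a+x,b)-z$ and $\beta(y)=F(a,b+y)-z$ have linear parts which reduce modulo $\mu$ to these derivatives. By Hensel's lemma they have inverse germs. Let
\[
m(x,y)=F\bigl(a+\alpha^{-1}(x),\,b+\beta^{-1}(y)\bigr)-z.
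\]
Then $m(x,0)=m(0,x)=x$, and $f(z+m(x,y))=f(z+x)f(z)^{-1}f(z+y)$ for $x,y\in\mu^n$. By saturation this holds on some $B_k$.
\end{proof}

\begin{corollary}\label{open}
Every interpretable group $G$ has a Nash subgroup whose map $\varphi$ is an open embedding into $G$.
\end{corollary}

\begin{proof}
Take an open embedding $f$ of a ball into $G$ with $f(0)=1$, and let $F(x,y)=f^{-1}(f(x)f(y))$ near $(0,0)$. As in Pillay's construction \cite{Pi}, we may assume that $F$ is differentiable at $(0,0)$: one recentres, by the formula of the previous proof, at a point near which $F$ is $C^1$ with invertible partial derivatives. The derivative at $(0,0)$ is $x+y$. Replacing $f(x)$ by $f(ax)$ for small enough $a$, we get $F(x,y)\equiv x+y$ modulo $\mu$ on $\Oo^n\times\Oo^n$. Now apply Lemma \ref{normalize}.
\end{proof}

This subgroup is trivial when $G$ is discrete. We now look for a much larger one.

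\subsection{Boxes of maximal size}

\begin{lemma}\label{box}
Let $G$ be a pseudofinite interpretable group. There are definable maps $\tau:G\to\Gamma^l$ and $f:\Oo^n\to G$, and a positive integer $\kappa$, such that if $s$ is the largest cardinality of a fibre of $\tau$, then
\begin{equation}\label{spread}
|f(W)|\geq s\vol(W)/\kappa\qquad\text{for every definable }W\subseteq\Oo^n.
\end{equation}
\end{lemma}

\begin{proof}
Pseudofinite definable subsets of $K^a$ are finite. So by Fact \ref{basic}(3) we may assume that $G\subseteq S_d$ as a set. Let $X\subseteq K^n$, with $n=d(d+1)/2$, be the set of upper triangular matrices whose columns span a lattice in $G$. It is bounded, and it maps onto $G$. The fibres are the open sets $b\Delta$, where $\Delta$ is the upper triangular subgroup of $GL_d(\Oo)$. List the entries $b_1,\dots,b_n$ of $b$ column by column. For $g\in\Delta$, the entry $(bg)_j$ is then a unit times $b_j$ plus a function of $b_1,\dots,b_{j-1}$.

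Let $\tau_{n+1}(b)$ be the tuple of valuations of the diagonal entries of $b$. For $j=n,\dots,1$ let
\[
Y_j(b)=\{b'_j\mid b'\in X,\ b'_i=b_i\text{ for }i<j,\ \tau_i(b')=\tau_i(b)\text{ for }i>j\},
\]
and let $\tau_j(b)$ be the radius of the maximal ball of $Y_j(b)$ containing $b_j$. If the $\tau_i$ with $i>j$ are $\Delta$-invariant, then this ball exists, and right multiplication by $g\in\Delta$ induces an isometry of $Y_j(b)$ onto $Y_j(bg)$. So $\tau_j$ is $\Delta$-invariant too. Thus $\tau=(\tau_1,\dots,\tau_{n+1})$ is a function on $G$.

Let $X_0\subseteq X$ be the preimage of a fibre of cardinality $s$, and let $\rho_j$ be the value of $\tau_j$ on it. Fix $b\in X_0$. The $j$-th coordinates of the points of $X_0$ which agree with $b$ before $j$ fill exactly the maximal balls of $Y_j(b)$ of radius $\rho_j$. Indeed, suppose $b'$ is as in the definition of $Y_j(b)$ and $b'_j$ lies in such a ball. Then $Y_i(b')=Y_i(b)$ and $\tau_i(b')=\rho_i$ successively for $i=j,\dots,1$, so $b'\in X_0$. The converse is clear.

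Choose $r_j$ with $v(r_j)=\rho_j$, and let $J=\prod_j\vol(r_j\Oo)$. By Fact \ref{basic}(2) and Fubini's theorem, $\vol(X_0)\leq\kappa J$ for some integer $\kappa$. Skolem functions give a definable map $\tilde f:\Oo^n\to X_0$ of the form
\[
\tilde f(u)_j=a_j(u_1,\dots,u_{j-1})+r_ju_j ,
\]
which multiplies volumes by $J$. The volume of $b\Delta$ depends only on $\tau_{n+1}(b)$, so each of the $s$ cosets in $X_0$ has volume at most $\kappa J/s$. The composite of $\tilde f$ with $X\to G$ therefore satisfies \eqref{spread}.
\end{proof}

Fix $G$, $\tau$ and $s$ as in the lemma. Call a definable map $f:\Oo^n\to G$ \emph{spread} if it satisfies \eqref{spread} for some $\kappa$.

\begin{lemma}\label{absorb}
Let $f$ be spread and let $h:\Oo^l\to G$ be definable. For almost all $(x,y)$, the sets $f[x]\,b$ and $b\,f[x]$ do not depend on $b\in h[y]$.
\end{lemma}

\begin{proof}
By symmetry we only treat $f[x]\,b$. The set of pairs with this property is semialgebraic, so it suffices to find one in any product $D\times D'$ of standard balls. By Lemma \ref{generic} we may shrink the balls so that $\tau$ is constant on $f(D)h(D')$. This set then has at most $s$ elements.

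For a standard ball $E\subseteq\Oo^n$ let
\[
Z_E=\{(\xi,\eta,\eta')\mid f(\xi)h(\eta)\in f(E)h(\eta')\}.
\]
Call a point of $\Zp^{n+2l}$ \emph{good} if, for every $E$, its disc is contained in $Z_E$ or disjoint from it. There are countably many $E$, so almost all points are good. By Fubini's theorem there are $y_1,y_2,\ldots\in D'\cap\Zp^l$, and a closed set $W\subseteq D\cap\Zp^n$ of measure $\epsilon>0$, such that $(x,y_i,y_j)$ is good for all $x\in W$ and all $i\neq j$.

The sets $W_q=W+p^q\Oo^n$ are definable, have volume at least $\epsilon$, and lie in $D$ for large $q$. Each set $f(W_q)h(y_i)$ has at least $\epsilon s/\kappa$ elements, so two of those with $i\leq\kappa/\epsilon+2$ meet. Since the $W_q$ decrease, one pair $i\neq j$ works for all $q$. By saturation there are $x,x'\in W$ such that $f[x]h(y_i)$ meets $f[x']h(y_j)$.

For each $E$ containing $x'$, the disc of $(x,y_i,y_j)$ meets $Z_E$, so it is contained in $Z_E$. By saturation, $f[x]\,b\subseteq f[x']\,b'$ for all $b\in h[y_i]$ and $b'\in h[y_j]$. The good point $(x',y_j,y_i)$ gives the reverse inclusion. So $(x,y_i)$ is the required pair.
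\end{proof}

\begin{proposition}\label{N}
Every compact interpretable group $G$ has an open normal subgroup $N$, definable in $(K,V)$, such that:
\begin{enumerate}
\item every definable map $\Oo^l\to G$ sends almost every disc into a coset of $N$;
\item some definable map $\Oo^n\to G$ sends almost every disc onto a coset of $N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that $G$ is pseudofinite, and let $f,f'$ be spread. By Lemma \ref{absorb}, for almost all $(x,y)$ we have $f[x]f'(y)=f[x]f'[y]=f(x)f'[y]$. That is,
\[
f(x)^{-1}f[x]=f'[y]f'(y)^{-1}.
\]
By Fubini's theorem the left side is a fixed set $N$ for almost all $x$. Take $f'=f$. Each $a\in N$ has the form $bf(y)^{-1}$ with $b\in f[y]$, so $Na=N$ by Lemma \ref{absorb}. As $1\in N$, it is a subgroup. Taking $f'=gfg^{-1}$ shows that it is normal. Now (2) is clear. For (1), the equality $f[x]\,b=f[x]\,b'$ gives $Nb=Nb'$.

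In general, take an open Nash subgroup $(P,\varphi)$ from Corollary \ref{open}, and fix an infinite $\epsilon\in\Gamma$. The sets $\{g\in G\mid gP_\delta g^{-1}\not\subseteq P_\epsilon\}$ are unions of cosets of $P_\epsilon$, so they are closed. They decrease with $\delta$ and have no common point. By compactness one of them is empty, so the normal core $U$ of $P_\epsilon$ in $G$ is open. Apply the first case to $G/U$. Let $N$ be the preimage of the subgroup obtained, and let $f$ be a lift to $G$ of a spread map. Then (1) holds. Since $U\subseteq\varphi(\mu^n)$, the image of almost every disc under $(x,y)\mapsto f(x)\varphi(p^ky)$ contains a coset of $N$. Together with (1), this gives (2).
\end{proof}

\subsection{The Nash subgroup and its quotient}

\begin{lemma}\label{internal}
Let $C$ be a pseudofinite interpretable group such that every definable map $\Oo^n\to C$ is constant on almost every disc. Then $C$ is definably isomorphic to a bounded group definable in $\Gamma$.
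\end{lemma}

\begin{proof}
The map $f$ of Lemma \ref{box} is constant on a standard ball, so $s$ is finite by \eqref{spread}. Thus $\tau:C\to\Gamma^l$ has finite fibres.

Any such map has a definable section over its image. To see this, choose a definable $F$ with $\tau(F(y))=(v(y_1),\dots,v(y_l))$ whenever the right side lies in the image. On the set of $y$ with given valuations, $F$ takes finitely many values. By Lemma \ref{generic} it is constant on the subset where $(\ac_j(y_1),\dots,\ac_j(y_l))$ takes some value, for some $j$. By saturation one $j$ works for all valuations. Choosing the first such value, in a fixed ordering of the finitely many possibilities, defines the section.

Removing the image of the section and repeating, we embed $C$ in $\Gamma^l\times\{1,\dots,s\}$. The image is pseudofinite, hence bounded, and Fact \ref{basic}(1) applies.
\end{proof}

\begin{theorem}\label{structure}
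Let $G$ be a compact interpretable group. There are an interpretable subgroup $G_1$ of finite index and a Nash group $P\trianglelefteq G_1$ such that $G_1/P$ is definably isomorphic to a bounded abelian group definable in $\Gamma$, and $G_1=P\cdot Z(G_1)$.
\end{theorem}

\begin{proof}
Let $N$ be given by Proposition \ref{N}. A \emph{chart} is a definable map $f$ from a standard ball $D\subseteq\Oo^n$ to $G$ which sends every disc of $D$ onto a coset of $N$. For a given map, the points whose discs have this property form a semialgebraic set. So charts exist. Take one with $n$ minimal.

\begin{claim}
After shrinking $D$, distinct discs go to distinct cosets.
\end{claim}

\begin{proof}
Let $E$ be the semialgebraic equivalence relation $f[x]=f[x']$ on $D\cap\Zp^n$. If the points with finite class have interior, shrink $D$ so that all classes are finite. The off-diagonal part of $E$ then has frontier of dimension less than $n$, so $E$ is equality on some smaller ball.

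Otherwise, for some $d\geq1$, the set $X$ of points whose class has dimension $d$ has dimension $n$. For $i\leq n$ and a standard ball $D'\subseteq D$, let
\[
Z_{i,D'}=\{(\xi,\alpha)\in D\times\Oo\mid f(\xi)=f(\xi')\text{ for some }\xi'\in D'\text{ with }\xi'_i=\alpha\}.
\]
Let $Y_i$ be the semialgebraic set of $x'$ such that, for every $\alpha\in[x'_i]$, the map $f$ sends $\{\xi'\in[x']\mid\xi'_i=\alpha\}$ onto $f[x']$. Choose a countable subfield $k_0\subseteq\Qp$ which defines $E$, the $Y_i$, and the hypersurfaces given by Lemma \ref{generic} for all the $Z_{i,D'}$.

Take $(x,x')\in E\cap X^2$ of transcendence degree $n+d$ over $k_0$. Each of $x,x'$ has transcendence degree at most $d$ over the other. So both have transcendence degree $n$ over $k_0$, and some $x'_i$ is transcendental over $k_0(x)$. For each $D'$ containing $x'$, the disc of $(x,x'_i)$ meets $Z_{i,D'}$, and is therefore contained in it. By saturation $x'\in Y_i$. Being generic over $k_0$, the point $x'$ is interior to $Y_i$. Fixing the $i$-th coordinate at $x'_i$ now gives a chart in $n-1$ variables, a contradiction.
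\end{proof}

Fix $a\in D\cap\Zp^n$ and let $g=f(a)^{-1}$. For $x,y\in[a]$ we have $f(x)gf(y)\in f(a)N\subseteq f(D)$. By saturation and Skolem functions, there are a standard ball $D'\subseteq D$ and a definable $F:D'\times D'\to D$ with $f(F(x,y))=f(x)gf(y)$. By the claim and the normality of $N$, Lemma \ref{normalize} applies. It gives a Nash subgroup $(P,\varphi)$ with $\varphi(\mu^n)=N$.

A definable set containing $N$ contains some $P_j$ with $j\in\N$. So the normal core $P'$ of $P$ in $G$ contains some $P_j$, and the normal core $P''$ of $P_j$ has finite index in $P$. Since $G$ acts on the finite group $P'/P''$, the normalizer $G_1$ of $P_j$ has finite index in $G$. Replace $P$ by $P_j$.

The group $C=G_1/P$ is compact and discrete. By Remark \ref{skolem} and Proposition \ref{N}(1), Lemma \ref{internal} applies to it. Shrinking $G_1$, we may assume by Fact \ref{OV} that $C=\theta(\B)$.

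\begin{claim}
$P\cdot Z(G_1)$ has finite index in $G_1$.
\end{claim}

\begin{proof}
By Lemma \ref{filtration}(2) and induction on $\delta$, every $P_\delta$ is normal in $G_1$. Let $G^\delta$ be the preimage in $G_1$ of the centre of $G_1/P_\delta$, and let $C_\delta$ be its image in $C$. Then $C_k=C$.

The group $G_1/P_{\delta+1}$ is an ultraproduct of finite groups with at most $p^n+r$ generators. Indeed, the $\theta(\mathbf e_i)$ generate the finite groups corresponding to $C$. Those corresponding to $P/P_{\delta+1}$ are $p$-groups, and representatives of $P/P_{k+1}$ generate them because $p$-th powers lie in the Frattini subgroup. The class of $g\in G^\delta$ modulo $G^{\delta+1}$ is determined by the $g$-conjugates of these generators in $G_1/P_{\delta+1}$, and there are at most $p^n$ possibilities for each. So $[C_\delta:C_{\delta+1}]$ is finite. By Lemma \ref{chain}, $C'=\bigcap_\delta C_\delta$ has finite index in $C$.

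For $c\in C'$, the fibre above $c$ meets each of the closed sets $G^\delta$. By compactness it meets $\bigcap_\delta G^\delta$, which is $Z(G_1)$ by Lemma \ref{filtration}(3).
\end{proof}

Replacing $G_1$ by $P\cdot Z(G_1)$ finishes the proof.
\end{proof}

\section{Nash groups lift to definable groups}\label{sec:lift}

To lift the group $G_1$ of Theorem \ref{structure} we must lift both $P$ and the data which glue $P$ to $G_1/P$. We describe these data first, and then lift the two together by induction on the field of parameters.

\subsection{Cocycles on annuli}

Let $T=\{x\in K^\times\mid\ac_2(x)=1\}$. This group is torsion free, $v$ maps it onto $\Gamma$ with kernel $1+p^2\Oo$, and its subgroup $T^e$ of $e$-th powers has finite index. For infinite $\gamma$ let $T_\gamma=\{x\in T\mid-\gamma\leq v(x)\leq\gamma\}$. Abelian groups other than $T$ are written additively.

\begin{definition}
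Let $P$ be an abelian interpretable group. A \emph{cocycle of size $\gamma$ in $P$} is a definable symmetric map $c:T_\gamma\times T_\gamma\to P$ such that
\begin{equation}\label{cocycle}
c(x,y)+c(xy,z)=c(y,z)+c(x,yz)
\end{equation}
whenever all terms are defined. Put $\partial g(x,y)=g(x)+g(y)-g(xy)$. A \emph{reduction} of $c$ is a cocycle of the form $c(x^e,y^e)+\partial g(x,y)$ and of size $\beta=\lfloor\gamma/l\rfloor$, where $l\geq e\geq1$ are integers and $g:T_{2\beta}\to P$ is definable.
\end{definition}

A reduction of a reduction is a reduction. Suppose that $a_1,b_1\in T$ have valuations between $0$ and $\gamma/10$, and that $l\geq10e$. We call
\[
\{(a_1z^e,b_1w^e)\mid z,w\in T_\beta\},\qquad\beta=\lfloor\gamma/l\rfloor,
\]
a \emph{window}. The \emph{second difference} of $c$ on this window is
\begin{equation}\label{diff}
c'(z,w)=c(a_1z^e,b_1w^e)-c(a_1z^e,b_1)-c(a_1,b_1w^e)+c(a_1,b_1).
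\end{equation}
It is a reduction of $c$, with $g(z)=-c(a_1b_1,z^e)$. To check this, subtract the first two of the following consequences of \eqref{cocycle} and symmetry from the third:
\begin{align*}
c(a,z)+c(az,b)&=c(a,b)+c(ab,z),\\
c(b,w)+c(a,bw)&=c(a,b)+c(ab,w),\\
c(a,z)+c(b,w)+c(az,bw)&=c(a,b)+c(z,w)+c(ab,zw).
\end{align*}
So it will be enough to understand a cocycle near one generic point. A similar device is used in \cite{Ac}.

\subsection{The top scale of the parameters}

A \emph{small field} is an elementary subfield $K_1$ of $K$ which contains $\Qp$ and has finite transcendence degree over it. Put $V_1=V\cap K_1$ and $\Gamma_1=v(K_1^\times)$. A Nash group is \emph{over $K_1$} if $P$, $\varphi$ and $m$ are $K_1$-definable and the germ of $m$ comes from $V_1\{x,y\}^n$. A cocycle is over $K_1$ if it is $K_1$-definable; its size then lies in $\Gamma_1$. Any Nash group, together with any cocycle in it, is over some small field.

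Fix a small field $K_1\neq\Qp$ until the end of Lemma \ref{descent}. Then $\Gamma_1/\Z$ is a nonzero $\Q$-vector space of finite dimension. So $\Gamma_1$ has a largest proper convex subgroup $\Gamma_0$, and $\Gamma_1/\Gamma_0$ is archimedean and divisible. Let $\tilde v$ be the coarsening of $v$ on $K$ by the convex hull of $\Gamma_0$. Let
\[
\mm=\{a\in K_1\mid v(a)>\Gamma_0\}.
\]
On $K_1$ the valuation $\tilde v$ is henselian of residue characteristic $0$, and it is trivial on $\Qp$. Let $K_0\supseteq\Qp$ be a maximal subfield of its valuation ring. Then $K_0$ maps onto the residue field. It is relatively algebraically closed in $K_1$, so it is a small field, of smaller transcendence degree. Its value group is $\Gamma_0$, and $V_1=V_0\oplus\mm$ where $V_0=V\cap K_0$.

Let $\gamma\in\Gamma_1$ be infinite. If $\alpha\in\Gamma$ is bounded by a multiple of $\gamma$, let $\langle\alpha\rangle\in\mathbb R$ be the standard part of $\alpha/\gamma$. Since $\Gamma_1$ is countable, we can choose $a,b\in\bigcap_eT^e$ such that $\langle v(a)\rangle$ and $\langle v(b)\rangle$ lie in $(0,1/10)$ and are $\Q$-linearly independent over the numbers $\langle\alpha\rangle$ with $\alpha\in\Gamma_1$. We call $(a,b)$ a \emph{generic point for $\gamma$}. Rational powers of $a$ and $b$ are taken in $T$, where they are unique.

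\begin{lemma}\label{window}
Every $K_1$-definable set containing $(a,b)$ contains a window with $a_1,b_1\in T^e\cap K_1$, where $e$ may be taken divisible by any given integer. If $\gamma\in\Gamma_0$, we may take $a_1,b_1\in K_0$.
\end{lemma}

\begin{proof}
Let $z,w\in\bigcap_eT^e$ satisfy $\langle v(z)\rangle=\langle v(w)\rangle=0$. A nonzero polynomial over $K_1$ has the same dominant monomial at $(a,b)$ and at $(az,bw)$, and the valuations of the other monomials are infinitely larger. So its two values differ by a factor which is an $e$-th power for every $e$. By quantifier elimination the two points have the same type over $K_1$.

By saturation, the given set contains all $(az^e,bw^e)$ with $z,w\in T_{\lfloor\gamma/l\rfloor}$, for some $e$ and $l$. After increasing $l$ we may replace $e$ by any multiple, and assume $l\geq10e$. Let $a_1=a_2^e$, where $a_2\in T$ has valuation $\lfloor q\gamma\rfloor$ for a rational $q$ close to $\langle v(a)\rangle/e$. We can take $a_2$ in $K_1$, and in $K_0$ if $\gamma\in\Gamma_0$. Choose $b_1$ likewise, and double $l$.
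\end{proof}

We now define \emph{monomials}. If $\gamma\notin\Gamma_0$, they are the elements $ka^ib^j$ with $k\in K_1^\times$ and $i,j\in\Q$. In this case $\langle\cdot\rangle$ has kernel $\Gamma_0$ on $\Gamma_1$, so monomials with different exponents $(i,j)$ have different $\tilde v$-values. If $\gamma\in\Gamma_0$, put $L=\dcl(K_0,a,b)$; the monomials are then the elements of $K_1^\times L^\times$. In this case $v(L^\times)$ lies in the $\Q$-span of $\Gamma_0$, $v(a)$ and $v(b)$, so $\tilde v$ is trivial on $L$.

\begin{lemma}\label{approx}
For every $\xi\in\dcl(K_1,a,b)$ in $K$ and every $\delta\in\Gamma_1$, there is a finite sum $\xi'$ of monomials with distinct $\tilde v$-values such that $v(\xi-\xi')\geq\delta$.
\end{lemma}

\begin{proof}
Let $R$ be the ring of finite sums of monomials. Every element of $R$ is a sum of monomials with distinct $\tilde v$-values. This is clear if $\gamma\notin\Gamma_0$. If $\gamma\in\Gamma_0$, it holds because $K_0$ is the residue field of $(K_1,\tilde v)$, so that every finite dimensional $K_0$-subspace of $K_1$ has a basis with distinct $\tilde v$-values.

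Thus every nonzero element of $R$ is a monomial times $1+\eta$, with $\eta\in R$ and $\tilde v(\eta)>0$. Let $F$ be the fraction field of $R$. The group $\tilde v(F^\times)$ is divisible and archimedean, and $\tilde v(K_1^\times)$ is cofinal in it. The residue field of $(F,\tilde v)$ is $K_0$ in the first case and $L$ in the second. By geometric series, $R$ is dense in $F$. As the rank is one, $F$ is dense in its $\tilde v$-henselization $F^h\subseteq K$.

Now $(F^h,\tilde v)$ is henselian, with divisible value group and $p$-adically closed residue field. So $(F^h,v)$ is $p$-adically closed. By model completeness it is an elementary subfield of $K$, and hence contains $\xi$.
\end{proof}

\begin{lemma}\label{long}
Let $P$ be an abelian Nash group over $K_1$ such that $P_\delta=0$ for some $\delta\in\Gamma_1$. Let $c$ be a cocycle in $P$ over $K_1$, of size $\gamma\notin\Gamma_0$. Then some reduction of $c$ is zero.
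\end{lemma}

\begin{proof}
All reductions below are over $K_1$ and have size outside $\Gamma_0$. At each step $(a,b)$ denotes a generic point for the current size.

Lift $c(a,b)$ to a point of $B$ in $\dcl(K_1,a,b)$, and approximate its coordinates by Lemma \ref{approx}, to a precision above $\Gamma_0$. All the monomials have $\tilde v\geq0$, so those with $(i,j)\neq(0,0)$ have $\tilde v>0$. Hence there is $\eta\in\Gamma_1$, with $\eta>\Gamma_0$, such that $c(a,b)$ is congruent modulo $P_\eta$ to a $K_1$-definable element. By Lemma \ref{window}, $c$ is constant modulo $P_\eta$ on a window. Its second difference takes values in $P_\eta$.

Now suppose that $c$ takes values in $P_\delta$, where $\eta\leq\delta\in\Gamma_1$, and let $\delta'=\delta+\lfloor\eta/2\rfloor$. We find a reduction with values in $P_{\delta'}$. This suffices, because the multiples of $\eta$ are cofinal in $\Gamma_1$.

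The germ $m(x,y)-x-y$ lies in $(x,y)^2$. So $\varphi$ induces an additive surjection $\varphi':B_\delta\to M=P_\delta/P_{\delta'}$. Lift $c(a,b)$ to $B_\delta$ and approximate it modulo $B_{\delta'}$. The monomials in each coordinate have distinct valuations, so each has valuation at least $\delta$. These facts about $(a,b)$ are expressed by a formula over $K_1$, so they hold on a window, with $e$ clearing the denominators of the exponents. The second difference $c'$ on this window takes values in $P_\delta$, and in $M$ it is given by a Laurent polynomial over $K_1$:
\[
c'(z,w)=\varphi'\Bigl(\sum_{i,j}d_{ij}z^iw^j\Bigr),\qquad\text{with all }d_{ij}z^iw^j\in B_\delta\text{ for }z,w\in T_\beta.
\]

Put $g(z)=\varphi(\sum_id_{i0}z^i)$ and $u=1+p^2$. Choose $\sum_ln_lX^l\in\Z[X]$ which vanishes at $u^j$ for each nonzero exponent $j$ that occurs, and has value $q\neq0$ at $1$. Multiply the identities
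\[
c'(z,w)+c'(zw,u^l)=c'(w,u^l)+c'(z,wu^l)
\]
by $n_l$ and add them. This gives $q(c'-\partial g)=0$ in $M$, for $z,w\in T_{\lfloor\beta/2\rfloor}$. The group $M$ is a pseudofinite quotient of $\Oo^n$, so its $q$-torsion has the finite cardinality $|M/qM|$. Thus $c'-\partial g$ takes finitely many values in $M$, and these are $K_1$-definable. By Lemma \ref{window} it is constant in $M$ on a window. Its second difference there takes values in $P_{\delta'}$.
\end{proof}

\subsection{Restriction of scalars}

The next lemma is the central step. It replaces a pseudofinite Nash group by a Nash group with more coordinates and fewer parameters.

\begin{lemma}\label{descent}
Let $P$ be a Nash group over $K_1$ such that $P_\delta$ is trivial for some $\delta\in\Gamma_1$. There are a Nash group $\bar P$ over $K_0$ and a definable homomorphism $\rho:\bar P\to P$ whose image has finite index.

If $P$ is abelian, $\bar P$ can be taken abelian. If in addition $c$ is a cocycle in $P$ over $K_1$ of size $\gamma\in\Gamma_0$, we can arrange that $\rho\circ\bar c$ is a reduction of $c$ for some cocycle $\bar c$ in $\bar P$ over $K_0$.
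\end{lemma}

\begin{proof}
Choose a nonzero $t\in\mm$ with $(tV)^n\subseteq B_\delta$. Then $\varphi(x)$ depends only on $x$ modulo $tV$. Since $\Gamma_1/\Gamma_0$ is archimedean, $V_1/tV_1$ is the sum of $V_0$ and a nil ideal. So $(V_1/tV_1)\otimes_{V_0}V_0\{x,y\}$ is a henselian local ring with residue field $\Qp$. It is ind-\'etale over $(V_1/tV_1)[x,y]$, so it is the henselization $V_1\{x,y\}/(t)$. We can therefore write
\[
m\equiv m_0+\varepsilon_1m_1+\dots+\varepsilon_qm_q\pmod t,\qquad\varepsilon_i\in\mm,\quad m_i\in V_0\{x,y\}^n .
\]
Replace each $m_i$ by $m_i(x,y)-m_i(x,0)-m_i(0,y)+m_i(0,0)$, and then add $x+y$ to $m_0$. This preserves the congruence. Now $m_0(x,0)=m_0(0,x)=x$, and $m_i(x,0)=m_i(0,x)=0$ for $i\geq1$. We are free to lengthen the list of the $\varepsilon_i$, with the new $m_i$ equal to $0$.

Take $d\geq2$ such that every product of $d$ of the $\varepsilon_i$ lies in $tV$. Let
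\[
A=\Z[E_1,\dots,E_q]/(E_1,\dots,E_q)^d .
\]
Using the basis of $A$ formed by the $E^\alpha$ with $|\alpha|<d$, identify $(A\otimes V)^n$ with $V^{\bar n}$. Let $\ev:A\otimes V\to V$ be the $V$-linear map with $\ev(E^\alpha)=\varepsilon^\alpha$. It induces a local ring homomorphism $A\otimes V\to V/tV$.

For a henselian local ring $S$, the ring $A\otimes S$ is henselian local. Take $S=V_0\{X,Y\}$, where $X$ and $Y$ are $\bar n$-tuples of variables, and evaluate $m_0+\sum_iE_im_i$ at $x=\sum X_\alpha E^\alpha$ and $y=\sum Y_\alpha E^\alpha$. The coordinates of the result form a germ $\bar m\in V_0\{X,Y\}^{\bar n}$ with $\bar m(X,0)=\bar m(0,X)=X$. Since evaluation commutes with local homomorphisms,
\[
\ev\bar m(X,Y)\equiv m(\ev X,\ev Y)\pmod{tV}\qquad\text{for }X,Y\in\mu^{\bar n}.
\]
Hence, for large $j\in\N$, the germ $\bar m$ defines a $K_0$-definable Nash law on $\bar B=p^j\Oo^{\bar n}$, and $\psi=\varphi\circ\ev:\bar B\to P$ satisfies $\psi(\bar m(X,Y))=\psi(X)\psi(Y)$. The image of $\psi$ is $P_j$.

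It remains to remove the parameters from the relation $\psi(X)=\psi(Y)$. This relation is one member of a $K_0$-definable family of relations on $\bar B$. Consider all members of the family which are equivalence relations compatible with $\bar m$ and whose quotient is a group. If $P$ is abelian, require the quotient to be abelian. Their intersection $\sim$ is a $K_0$-definable equivalence relation compatible with $\bar m$. The operation on $\bar P=\bar B/{\sim}$ is associative, and it is commutative if $P$ is. It has an identity, and it has inverses because the translations of $\bar m$ are bijective. So $\bar P$ is a Nash group over $K_0$, and $\psi$ induces $\rho$.

Now suppose that $c$ is given, and let $(a,b)$ be a generic point for $\gamma$. Lift $c(a,b)$ to a point $\xi\in B$. The element $\varphi(\st\xi)$ is $K_1$-definable, and subtracting this constant from $c$ is a reduction. So we may assume that $\xi\in\mu^n$, and by Skolem functions that $\xi$ lies in $\dcl(K_1,a,b)$. By Lemma \ref{approx}, after lengthening the list of the $\varepsilon_i$,
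\[
\xi\equiv l_0+\varepsilon_1l_1+\dots+\varepsilon_ql_q\pmod{tV},\qquad l_i\in L^n ,
\]
where $l_i=0$ for the original indices $i\geq1$. Clearly $l_0\in\mu^n$. The group $\Gamma_0$ contains the infinite element $\gamma$ and is cofinal in $v(L^\times)$. So, rescaling the new $\varepsilon_i$ by elements of $K_0$, we may assume that all the $l_i$ lie in $\mu^n$.

Carry out the construction above with this list. The point $l_0+\sum_iE_il_i$ of $\bar B$ is $h(a,b)$ for some $K_0$-definable map $h:T_\gamma\times T_\gamma\to\bar B$, and $\psi(h(a,b))=c(a,b)$. By Lemma \ref{window}, $\psi\circ h=c$ on a window defined over $K_0$. Form the expression \eqref{diff} for $h$, using $\bar m$ and its inverse operation with any fixed bracketing. We get a $K_0$-definable map $h':T_\beta\times T_\beta\to\bar B$ such that $\psi\circ h'$ is a reduction of $c$. In the definition of $\sim$, add the requirement that $h'$ become a cocycle in the quotient. Then $h'$ induces the required cocycle $\bar c$ in $\bar P$.
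\end{proof}

The group $\bar P$ need not be pseudofinite. The induction continues because a small enough subgroup of it is already definable.

\begin{theorem}\label{lift}
Let $P$ be a Nash group. There are a compact torsion free definable group $Q$ with $Q^0=Q^{00}$, and a definable homomorphism $\rho:Q\to P$ whose image has finite index.

If $P$ is abelian, $Q$ can be taken abelian. If in addition $c$ is a cocycle in $P$, we can arrange that $\rho\circ c_Q$ is a reduction of $c$ for some cocycle $c_Q$ in $Q$.
\end{theorem}

\begin{proof}
We use induction on the transcendence degree of a small field $K_1$ such that $P$, and $c$ if it is given, are over $K_1$.

By Corollary \ref{open} and Lemma \ref{filtration}(3), some $P_\delta$ lies in a subgroup definably isomorphic to a ball with a group law which has identity $0$ and satisfies \eqref{L}. For fixed formulas this is a first order statement, so we may take $\delta\in\Gamma_1$. Then $P_\delta$ is a definable group. By Lemma \ref{filtration} it is compact and torsion free (the proof of the latter used only \eqref{L}), and $P_\delta^0=P_\delta^{00}$.

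The quotient $P'=P/P_\delta$ is a Nash group over $K_1$. Let $c'$ be the image of $c$ in it. We first obtain the conclusion for $P'$ and $c'$. If $K_1=\Qp$, then $P'$ is finite and there are no cocycles over $K_1$, so the trivial group works. Otherwise apply Lemma \ref{descent} to $P'$, and the induction hypothesis to the resulting group over $K_0$. If the size of $c'$ lies in $\Gamma_0$, the cocycle is carried along in both steps. If not, a reduction of $c'$ is zero by Lemma \ref{long}, and we use the zero cocycle.

Let $Q'$, $\rho'$ and $c_{Q'}$ be the data so obtained, and let $Q$ be the fibre product $P\times_{P'}Q'$. It is an extension of $Q'$ by $P_\delta$. So it is a definable group by Remark \ref{skolem}, it is compact and torsion free, and $Q^0=Q^{00}$ because this property passes to extensions \cite[Lemma 2.2]{JY}. It is abelian when $P$ and $Q'$ are. The projection $\rho:Q\to P$ has image of finite index.

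Finally, write $\rho'\circ c_{Q'}(x,y)=c'(x^e,y^e)+\partial g'(x,y)$, and lift $g'$ to a definable map $g$ into $P$. Then
\[
c_Q(x,y)=\bigl(c(x^e,y^e)+\partial g(x,y),\ c_{Q'}(x,y)\bigr)
\]
is the required cocycle.
\end{proof}

\section{Characterizing definably compact interpretable groups}\label{sec:main}

Call an interpretable group \emph{liftable} if it is a quotient of a compact definable group. Products, quotients and interpretable subgroups of liftable groups are liftable. A group $G$ with a liftable subgroup $G_1$ of finite index $d$ is also liftable. Indeed, by the Kaloujnine--Krasner construction $G$ embeds definably in the wreath product $G_1^d\rtimes\mathrm{Sym}(d)$, and a surjection $Q\to G_1$ induces a surjection of wreath products. In particular, Nash groups are liftable by Theorem \ref{lift}.

\begin{proposition}\label{abelian}
Every compact abelian interpretable group $G$ is liftable.
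\end{proposition}

\begin{proof}
We may pass to a subgroup of finite index. So by Theorem \ref{structure} and Fact \ref{OV} we may assume that $G/P=\theta(\B)$ for a Nash subgroup $P$. Let $\pi:G\to G/P$ be the projection. By Theorem \ref{lift}, choose a compact abelian definable group $Q_0$ and a homomorphism $\rho_0:Q_0\to P$ with image of finite index.

Fix $i\leq r$. Lift $x\mapsto\theta(v(x)\mathbf e_i)$ to a definable map $\sigma:T_{2\gamma_i}\to G$. Then $\partial\sigma$ is a cocycle in $P$. Theorem \ref{lift} gives a compact abelian definable group $Q_i$, a homomorphism $\rho_i:Q_i\to P$ and a cocycle $c_i$ in $Q_i$, of size $\beta_i$ say, such that $\rho_i\circ c_i$ is a reduction of $\partial\sigma$. Thus $\rho_i\circ c_i=\partial\sigma_i$, where $\sigma_i(x)=\sigma(x^{d_i})+g(x)$ for some integer $d_i\geq1$ and some map $g$ into $P$. In particular $\pi\sigma_i(x)=\theta(d_iv(x)\mathbf e_i)$.

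On $L_i=Q_i\times T_{\beta_i}$ consider the partial operation
\[
(q,x)+(q',x')=(q+q'+c_i(x,x'),\,xx'),
\]
and put $v(q,x)=v(x)$. The operation is commutative, is associative where defined, and has an identity and inverses. The map $\chi_i(q,x)=\rho_i(q)+\sigma_i(x)$ is additive.

We extend a part of $L_i$ to a group. Let $\alpha_i=\lfloor\beta_i/5\rfloor$, fix $\ell_i\in L_i$ with $v(\ell_i)=\alpha_i$, and let
\[
F_i=\Z\times\{\ell\in L_i\mid0\leq v(\ell)<\alpha_i\}.
\]
Define $(j,\ell)+(j',\ell')$ to be $(j+j',\ell+\ell')$ if $v(\ell+\ell')<\alpha_i$, and $(j+j'+1,\ell+\ell'-\ell_i)$ otherwise. This is an abelian group, since the axioms only involve computations in $L_i$ with valuations between $-2\alpha_i$ and $3\alpha_i$. It has homomorphisms
\[
\nu_i(j,\ell)=j\alpha_i+v(\ell),\qquad\chi_i(j,\ell)=j\chi_i(\ell_i)+\chi_i(\ell).
\]
The image of $\nu_i$ is the convex subgroup generated by $\gamma_i$. Its kernel is an extension of $1+p^2\Oo$ by $Q_i$, so it is a compact definable group.

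Let $F=Q_0\times F_1\times\dots\times F_r$. Define
\[
\nu=(d_1\nu_1,\dots,d_r\nu_r):F\to\B,\qquad\chi=\rho_0+\chi_1+\dots+\chi_r:F\to G .
\]
Then $\pi\chi=\theta\nu$, and $\nu(F)$ has finite index in $\B$. Since $\chi(F)$ also contains $\rho_0(Q_0)$, it has finite index in $G$. Each $X_l=\nu^{-1}(I_l)$ is a definable subset of a power of $K$, on which addition, $\nu$ and $\chi$ are definable.

Let $\lambda_1,\dots,\lambda_r$ be a basis of $\Lambda=\ker\theta$. A nonzero multiple of $\lambda_j$ has the form $\nu(f_j)$, and then $\chi(f_j)\in P$. After taking a further multiple and subtracting an element of $Q_0$, we have $\chi(f_j)=0$. Let $D$ be the subgroup generated by the $f_j$. Then $\nu$ maps $D$ isomorphically onto a subgroup of finite index in $\Lambda$. So $D$ meets each $X_l$ in a finite set, and $F=D+X_l$ for some $l$.

On this $X_l$, the relations $x-y\in D$ and $x+y-z\in D$ involve only finitely many elements of $D$, so they are definable. The first has finite classes, and finite sets of tuples in a field are coded by tuples. Hence $F/D$ is a definable group. It is an extension of the pseudofinite group $\nu(F)/\nu(D)$ by $\ker\nu$, so it is compact. Finally, $\chi$ induces a definable homomorphism from $F/D$ onto a subgroup of finite index in $G$.
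\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
A quotient of a compact group is compact. Conversely, let $G$ be compact, and take $G_1$ and $P$ from Theorem \ref{structure}. Then $G_1$ is a quotient of $P\times Z(G_1)$. The first factor is a Nash group and the second is compact abelian, so both are liftable. Hence so are $G_1$ and $G$.
\end{proof}

For the second theorem we need the following consequence of the group configuration theorem of Montenegro, Onshuus and Simon \cite[Theorem 2.19]{MOS}; see also \cite[Fact 4.1]{JY}. It applies to compact definable groups, because these have finitely satisfiable generics \cite{J}.

\begin{fact}\label{MOS}
Let $Q$ be a definably amenable definable group in $K$. There are an algebraic group $H$ over $K$ and a definable map which restricts to a homomorphism $Q^{00}\to H(K)$ with finite kernel.
\end{fact}

\begin{proof}[Proof of Theorem \ref{B}]
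Theorem \ref{structure} gives $G_1$ and $P$ satisfying (2) and (3). Take $Q\to P$ from Theorem \ref{lift}, and apply Fact \ref{MOS}. Since $Q$ is torsion free, the homomorphism $Q^{00}\to H(K)$ is injective. Since $Q^{00}=Q^0$, by saturation it extends to a definable embedding of a definable subgroup of finite index in $Q$. So a subgroup of some finite index $d$ in $P$ is a quotient of a definable subgroup of $H(K)$. By the wreath product construction, the same holds for $P$ itself once $H$ is replaced by $H^d\rtimes\mathrm{Sym}(d)$. Finally, a definable subgroup of an algebraic group has the same dimension as its Zariski closure, so it is open in the group of $K$-points of that closure.
\end{proof}

We end with what the theorems say about the field $\Qp$ itself.

\begin{corollary}\label{finite}
Let $(G_b)$ be a family of finite groups uniformly interpretable in $\Qp$.
\begin{enumerate}
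\item There are a definable family of compact semialgebraic groups $H_b$ and a definable family of surjective homomorphisms $H_b\to G_b$.
\item There is $d\in\N$ such that each $G_b$ has a subgroup of index at most $d$ which is a central product of an abelian group and a $p$-group. The $p$-group is a quotient of an open subgroup of the $\Qp$-points of an algebraic group of dimension at most $d$.
\end{enumerate}
\end{corollary}

\begin{proof}
For every parameter $b$ in $K$, the group $G_b$ is pseudofinite, so both theorems apply to it. By Lemma \ref{filtration}(2), its subgroup $P$ is an ultraproduct of $p$-groups. By saturation, finitely many choices of formulas suffice for all $b$. The statements now transfer to $\Qp$.
\end{proof}

\appendix

\section{Definable functions are Nash on generic discs}\label{app}

\begin{proof}[Proof of Lemma \ref{generic}]
Consider triples $(R,c,g)$, where $R$ is an \'etale algebra over $V[X_1,\dots,X_n]$, $c\in K$, and $g$ is a unit of $R$. Say that a point $\bar x$ of the residue space is \emph{covered} by such a triple if there is a $V$-homomorphism $\bar\xi$ from $R$ to the residue field, with $\bar\xi(X)=\bar x$, such that every lift $\xi$ of $\bar\xi$ to the valuation ring satisfies $h(\xi(X))=c\,\xi(g)$. As $R$ is finitely presented, this is a first order condition in $(K,V)$. If $x\in\Zp^n$ is covered, then $\bar\xi$ lifts to a homomorphism $R\to V\{u\}$ with $X\mapsto x+u$, and the image of $g$ is the required germ.

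Let $(K',V')$ be a $|K|^+$-saturated elementary extension of $(K,V)$. By compactness it suffices to show that if $x\in\Oo(K')^n$ has residue $\bar x$ algebraically independent over $\Qp$, then $\bar x$ is covered by some triple.

On $K(x)$ the ring $V'$ induces the Gauss valuation, whose valuation ring is a localization of $V[x]$. Let $F$ be the relative algebraic closure of $K(x)$ in $K'$. It is henselian and contains $h(x)$. The value group of $V$ is divisible and the residue characteristic is $0$, so $F$ is unramified over the henselization of $K(x)$. Hence $V'\cap F$ is a filtered colimit of \'etale $V[X]$-algebras, and $h(x)$ is an element of $K$ times a unit of this ring. We obtain a triple $(R,c,g)$ and a homomorphism $\xi:R\to V'$ with $\xi(X)=x$ and $h(x)=c\,\xi(g)$. Let $\bar\xi$ be its reduction.

By Hensel's lemma, the lifts of $\bar\xi$ correspond bijectively to the points $x'$ with residue $\bar x$. Every polynomial over $K$ has the same leading term at $x$ and at such an $x'$. By relative quantifier elimination, $x$ and $x'$ have the same type over $K$ and the residue field of $V'$. So the identity $h(\xi(X))=c\,\xi(g)$ holds for every lift of $\bar\xi$, and $\bar x$ is covered.

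For the last assertion of the lemma, note that $g(u)/g(0)\in1+\mu$ for $u\in\mu^n$. So $v(h)$ is constant on the disc. Apply this to characteristic functions, and to lifts to $K^\times$ of functions with values in $\Gamma$.
\end{proof}

\end{document}
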